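\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Convergence or oscillation under intermediates:\\
a converse of the deficiency zero theorem;\\
a classification of enzymatic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

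\begin{document}
\maketitle

\begin{abstract}
We ask which closed mass-action networks approach steady state for all rate
constants and all chains of intermediates along their reactions. For
conservative, weakly reversible networks whose complexes have the form $A$ or
$A+B$, the answer is exactly the networks of deficiency zero: every other such
network has a Hopf bifurcation for some choice of intermediates. For enzymatic
networks on conservative substrate hypergraphs, under explicit structural
hypotheses, there are exactly two convergent classes. Either distinct reactant
complexes share no species, or the network is weakly reversible of deficiency
zero. All remaining networks can oscillate. For weighted hypergraph cycles the
classification holds for every enzyme assignment, with no further hypotheses.
Finally, with a single intermediate per reaction, a transformation cycle has a
stable limit cycle for some parameters if and only if some enzyme catalyzes at
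least two of its reactions but not all. This proves a conjecture of Joshi and
Nguyen.
\end{abstract}

\section{Introduction}

A reaction in a biochemical model usually stands for several elementary steps
whose number and rates are unknown. A structural prediction is therefore most
useful when it holds however those steps are filled in. Two theories predict
convergence in this strong sense. One is the deficiency zero
theorem~\cite{HJ,Feinberg}. The other is monotonicity in reaction
coordinates~\cite{ADS,MWF}, which Joshi and Nguyen~\cite{JN} applied to
substrate hypergraph cycles with distinct enzymes. They also showed that a
three-reaction cycle with a shared enzyme can oscillate, and asked which
enzyme assignments, on which substrate hypergraphs, force convergence. We show
that, in large classes of networks, these two sources of convergence are the
only ones.

A \emph{chain realization} of a network replaces each reaction
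$\rho\colon y_\rho\to y_\rho'$ by
\begin{equation}\label{eq:chain}
 y_\rho\rightleftarrows C_{\rho,1}\rightleftarrows\cdots
 \rightleftarrows C_{\rho,\ell_\rho}\longrightarrow y_\rho',
 \qquad \ell_\rho\ge1,
\end{equation}
where the $C_{\rho,l}$ are new species. The kinetics are mass action, with
positive forward and nonnegative backward rate constants. A reversible reaction
counts as two reactions. We call a network
\begin{itemize}
\item \emph{convergent} if, in every chain realization and for all rate
constants, the $\omega$-limit set of every positive trajectory consists of
steady states;
\item \emph{oscillatory} if some chain realization has a Hopf bifurcation at a
positive steady state: a simple pair of eigenvalues crosses the imaginary axis
transversally, and nonconstant positive periodic solutions bifurcate.
\end{itemize}
The two properties exclude each other. Inserting intermediates does not change
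the deficiency, so our first result is a converse of the deficiency zero
theorem.

\begin{theorem}[Weakly reversible networks]\label{thm:wr}
Let $\cN$ be a conservative, weakly reversible network in which every complex
consists of one species or of two distinct species, each with coefficient one.
Then $\cN$ is convergent if its deficiency is zero, and oscillatory if its
deficiency is positive.
\end{theorem}

Most enzymatic networks are not weakly reversible. Following~\cite{JN}, we
describe them by a \emph{substrate hypergraph} $\cH$, which is a network on the
substrates alone, and an \emph{enzyme assignment} $\sigma$, which gives each
reaction one enzyme or none. The network $\cN_\sigma$ is obtained by adding the
assigned enzyme to both sides of each reaction. We impose four conditions.
\begin{itemize}
\item[(E1)] $\cH$ is conservative and has a nondegenerate positive steady state
for some rate constants, and $\cN_\sigma$ is connected.
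\item[(E2)] No substrate occurs on both sides of one reaction.
\item[(E3)] An enzyme-free reaction shares no reactant with another reaction.
\item[(E4)] If some substrate is both produced and consumed by reactions of one
enzyme, then the reactions of that enzyme have at most two substrates on each
side, each with coefficient one.
\end{itemize}
The stoichiometry of all other reactions is unrestricted. A network is
\emph{competition-free} if any two of its reactant complexes are equal or have
no species in common. Enzymes count as species here.

\begin{theorem}[Enzymatic networks]\label{thm:enz}
Assume {\rm(E1)--(E4)}. If $\cN_\sigma$ is competition-free, or weakly
reversible of deficiency zero, then it is convergent. Otherwise it is
oscillatory.
\end{theorem}

For example, $X\rightleftarrows Y\rightleftarrows Z$ is oscillatory when its
four reactions have four distinct enzymes, because two of them compete for $Y$.
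It is convergent when one enzyme catalyzes $X\rightleftarrows Y$ and a second
catalyzes $Y\rightleftarrows Z$.

For the weighted cycles of~\cite{JN}, recalled in Section~\ref{sec:networks},
no conditions are needed.

\begin{theorem}[Weighted cycles]\label{thm:cycles}
Let $\cH$ be a weighted cycle and $\sigma$ any enzyme assignment. Suppose that
\begin{enumerate}
\item no enzyme catalyzes two reactions; or
\item one enzyme catalyzes every reaction, and the reactions can be ordered
cyclically so that each product complex is the next reactant complex.
\end{enumerate}
Then every positive trajectory of every chain realization converges to the
positive steady state of its compatibility class. In all other cases
$\cN_\sigma$ is oscillatory.
\end{theorem}

The chains in these three theorems may be long, and we do not assert that the
periodic orbits are stable. For a large family of cycles we obtain stable
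orbits in the \emph{Henri--Michaelis--Menten (HMM) realization}, in which every
$\ell_\rho=1$ and all rate constants are positive.

\begin{theorem}[Stable oscillations in HMM realizations]\label{thm:hmm}
Let $\cH$ be a cycle. Suppose that its dual graph contains a directed path
$\rho_0\to\cdots\to\rho_k$ of distinct reactions, $k\ge2$, such that an enzyme
$E$ catalyzes $\rho_0$ and $\rho_k$ but none of $\rho_1,\dots,\rho_{k-1}$.
Then, for some positive rate constants, a compatibility class of the HMM
realization contains an unstable positive steady state and a hyperbolic,
orbitally asymptotically stable limit cycle.

In particular, \cite[Conjecture~9.1]{JN} holds: the HMM realization of a
transformation cycle can fail to converge in a positive class exactly when some
enzyme catalyzes at least two reactions but not all.
\end{theorem}

The proofs of the first three theorems rest on one observation. At a fixed
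frequency, a chain multiplies a flux perturbation by a complex number, and
every nonzero number in the open unit disc occurs. A network that cannot
oscillate therefore has a determinant with no zeros in a polydisc. Conservation
laws place zeros of its principal minors on the boundary of that polydisc, and
expansion at those zeros yields exact identities for the stoichiometry.

\subsection{Related work}

\paragraph{Convergence.}
The deficiency zero theorem is due to Horn, Jackson, and
Feinberg~\cite{HJ,Feinberg}. The 2026 preprints~\cite{Craciun,OpenAI} strengthen
its conclusion to global attraction of the positive steady state; we do not use
them. Competition-free networks correspond to the equal-conflict Petri nets
of~\cite{TS}. Our convergence proof for them adapts the max--min Lyapunov
function of Al-Radhawi and Angeli~\cite{AA}, and extends the result for cycles
in~\cite{JN}. The main content of
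Theorems~\ref{thm:wr}--\ref{thm:cycles} is the oscillation statement.

\paragraph{Intermediates and oscillation (Theorems~\ref{thm:wr}--\ref{thm:cycles}).}
Feliu and Wiuf~\cite{FW} studied the effect of intermediates on steady states,
and Banaji~\cite{Banaji} showed that nondegenerate oscillation survives several
enlargements of a network. Boros and Hofbauer~\cite{BH} constructed particular
mass-conserving networks of deficiency one with limit cycles. Blokhuis,
Stadler, and Vassena~\cite{BSV} gave sufficient conditions for oscillation under
parameter-rich kinetics, including motifs that oscillate once enough steps are
inserted. The number of steps matters under mass action too: the HMM
realization of the distributive dual futile cycle has no Hopf
bifurcation~\cite{Vassena}, while Theorem~\ref{thm:enz} shows that a longer
realization has one.

\paragraph{Delays and stable polynomials.}
Complex-balanced systems remain locally stable under arbitrary
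delays~\cite{LHPS}, and a sufficient condition for delay stability of networks
without conservation laws is given in~\cite{CMPY}. Replacing delays by free
variables in a disc is standard in control theory; see~\cite{CL}. Our use of
Hurwitz's theorem and of a common-phase property follows the theory of
polynomials with the half-plane property~\cite{COSW}.

\paragraph{HMM cycles (Theorem~\ref{thm:hmm}).}
Oscillations in particular cyclic phosphorylation networks were found
numerically in~\cite{SK}, and Hopf bifurcations were proved in~\cite{CMS,CM}.
Joshi and Nguyen~\cite{JN} proved the convergence half of their conjecture.
They proved the other half for three reactions, with computer assistance, and
tested it numerically for four. We reduce every case to the oscillator of
Bliss, Painter, and Marr~\cite{BPM}, where the computation can be done by hand.

\subsection{Organization}
Section~\ref{sec:networks} fixes notation, and Section~\ref{sec:conv} treats the
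convergent classes. Section~\ref{sec:hopf} proves the polydisc criterion, and
Section~\ref{sec:quiet} derives its consequences. Sections~\ref{sec:wr}
and~\ref{sec:enz} prove Theorems~\ref{thm:wr} and~\ref{thm:enz}.
Section~\ref{sec:cycles} proves Theorems~\ref{thm:cycles} and~\ref{thm:hmm}.
Section~\ref{sec:disc} lists open questions.

\section{Networks, currents, and cycles}\label{sec:networks}

A network has a finite set $\cR$ of reactions $y_\rho\to y'_\rho$. Its complexes
are nonzero vectors of nonnegative integers indexed by the species, and every
species occurs in some reaction. The network is \emph{connected} if $\cR$ cannot
be split into two nonempty sets with no species in common.

Each species $X$ has a \emph{tail function} and a \emph{head function} on $\cR$,
\[
 t_X(\rho)=y_\rho(X),\qquad h_X(\rho)=y'_\rho(X).
\]
For a real or complex vector $\chi$ indexed by species, put
$t_\chi=\sum_X\chi_Xt_X$ and $h_\chi=\sum_X\chi_Xh_X$. A \emph{conservation law}
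is a real vector $p$ with $t_p=h_p$. The network is \emph{conservative} if it has
a strictly positive conservation law. The conservation laws of a chain
realization are obtained by giving each $C_{\rho,l}$ the weight $t_p(\rho)$.

For weights $J\in\R_{\ge0}^{\cR}$ and a function $g$ on $\cR$, write
\[
 \av g=\sum_{\rho}J_\rho\,g(\rho).
\]
We call $J$ a \emph{current} if $\av{t_X}=\av{h_X}$ for all $X$. It is
\emph{complex balanced} if at each complex the inflow equals the outflow, and
\emph{pair balanced} if
\[
 \av{t_Xt_Y}=\av{h_Xh_Y}\qquad\text{for all species }X,Y.
\]
A network is weakly reversible exactly when it has a positive complex-balanced
current. Its deficiency is the codimension of the signed complex-balanced
currents among all signed currents~\cite{Feinberg}. Thus a network with a
positive current is weakly reversible of deficiency zero exactly when all its
positive currents are complex balanced.

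\begin{lemma}\label{lem:paircomplex}
If every complex has the form $A$ or $A+B$ with $A\ne B$, then every
pair-balanced current is complex balanced.
\end{lemma}
\begin{proof}
Let $\beta_y$ be the net outflow at $y$. Pair balance says
$\sum_y\beta_y\,yy\T=0$. The off-diagonal entries give $\beta_{A+B}=0$, and the
diagonal entries then give $\beta_A=0$.
\end{proof}

A steady state is \emph{nondegenerate} if its Jacobian is invertible on the
stoichiometric subspace. We call a network \emph{nondegenerate} if its own
mass-action system has such a positive steady state for some rate constants.
Weakly reversible networks are nondegenerate, since complex-balanced steady
states are~\cite{Feinberg}. Enzyme concentrations are constant in $\cN_\sigma$,
so $\cN_\sigma$ is nondegenerate whenever $\cH$ is.

Suppose that each substrate of $\cH$ is produced by exactly one reaction and
consumed by exactly one reaction. The \emph{dual graph} has the reactions as
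nodes, and for each substrate an edge from its producer to its consumer. If this
graph is strongly connected and $\cH$ has a positive current, then $\cH$ is a
\emph{weighted cycle}. It is a \emph{cycle} if all coefficients are one, and a
\emph{transformation cycle} if it has the form $X_1\to\cdots\to X_r\to X_1$.

\section{Two convergent classes}\label{sec:conv}

\begin{proposition}\label{prop:dz}
A weakly reversible network of deficiency zero is convergent.
\end{proposition}
\begin{proof}
Each intermediate adds one complex, adds no linkage class, and raises the rank
by one. Every chain realization is therefore weakly reversible of deficiency
zero, hence complex balanced. For such a system the $\omega$-limit set of a
positive trajectory is a positive steady state or consists of boundary steady
states~\cite[Theorem~3.2]{SM}.
\end{proof}

\begin{proposition}\label{prop:cf}
Let $\cN$ be connected, conservative, nondegenerate, and competition-free. Every
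positive trajectory of every chain realization converges to a positive steady
state.
\end{proposition}
\begin{proof}
Fix a positive current and a positive conservation law $p$. Each species lies in
exactly one reactant complex. Draw an edge $y\to\tilde y$ between reactant
complexes if a reaction with reactant $y$ produces a species of $\tilde y$. The
$p$-mass carried by the current is a circulation that is positive on every edge.
The graph is connected, so it is strongly connected.

For $\pi\in\R_{>0}^{\cR}$, let $\Gamma(\pi)$ have one column
$\sum_{\rho:\,y_\rho=y}\pi_\rho(y'_\rho-y)$ for each reactant complex $y$. A
nondegenerate steady state persists under changes of rate constants, so
$\Gamma(\pi)$ has a nontrivial kernel for an open set of $\pi$. Since its minors
are polynomials, this holds for all $\pi$. Let $\Gamma(\pi)\varphi=0$ with
$\varphi\ne0$. Each row has at most one negative entry, so
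$\Gamma(\pi)|\varphi|\ge0$. Since $p\T\Gamma(\pi)=0$, equality holds. If
$\varphi_{\tilde y}=0$, it follows that $\varphi_y=0$ for every edge
$y\to\tilde y$. Hence $\Gamma(\pi)$ has a strictly positive kernel vector
$\varphi$.

Now fix a realization, and write $x$ for the concentrations of the original
species. If $x^{y_\rho}$ is held constant, the chain of $\rho$ has a positive
steady state with throughput $\pi_\rho x^{y_\rho}$, where $\pi_\rho>0$ depends
only on the rate constants. Choose $\varphi$ for this $\pi$, and let $\bar c$ be
the intermediate concentrations belonging to the values $x^y=\varphi_y$. Along a
positive trajectory, put
\[
 r_y=x^y/\varphi_y,\qquad r_C=c/\bar c.
\]
Each concentration has a derivative that is linear in $r$ and vanishes at
$r=\one$. For a species $X$ of $y$, it has the form
$\dot x_X=\sum_Ca_{XC}(r_C-r_y)$ with $a_{XC}\ge0$. Using
$\dot r_y=r_y\sum_Xy(X)\dot x_X/x_X$, we obtain $\dot r=L(t)r$, where $L(t)$ has
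zero row sums and nonnegative off-diagonal entries.

Thus $\min r$ is nondecreasing. Concentrations are bounded above, so they are
also bounded away from zero. Hence $L(t)$ is bounded, and its entries are
bounded away from zero along the forward steps of the chains and from each last
intermediate to the reactant complexes that it feeds. These edges form a
strongly connected graph. The time-one transition matrices of $\dot r=L(t)r$ are
therefore stochastic with uniformly positive entries, and $\max r-\min r$ decays
exponentially. So do the derivatives of all concentrations, and the trajectory
converges.
\end{proof}

\section{A criterion for Hopf bifurcation}\label{sec:hopf}

Let $\mathbb D$ be the open unit disc. For $K\in\mathbb C^{\cR}$, viewed as a
function on $\cR$, define
\begin{equation}\label{eq:M}
 M(K)_{XY}=\av{(t_X-Kh_X)\,t_Y}.
\end{equation}
We write $M_S$ for the principal submatrix on a set $S$. Formula~\eqref{eq:M}
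makes sense for any finite \emph{family} of pairs $(t_X,h_X)$ of real functions.

\begin{definition}
A family is \emph{quiet} for the weights $J$ if $\det(iD+M(K))\ne0$ for every
positive diagonal matrix $D$ and every $K\in\mathbb D^{\cR}$. A network is
\emph{quiet} if its family of species is quiet for every positive current.
\end{definition}

The determinant never vanishes at $K=0$, because $M(0)$ is real and symmetric.

\begin{lemma}\label{lem:disc}
Every $z$ with $0<|z|<1$ is a finite product $\prod_l(1+i\tau_l)^{-1}$ with all
$\tau_l>0$.
\end{lemma}
\begin{proof}
The set of $\tau\in\R_{>0}^n$ for which the product has modulus $|z|$ is an open
simplex in the coordinates $\log(1+\tau_l^2)$, so it is connected. The phase lag
$\sum_l\arctan\tau_l$ is less than $\pi/2$ near a vertex. At the barycenter it
tends to infinity with $n$. For large $n$ it takes every value modulo $2\pi$.
\end{proof}

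\begin{proposition}\label{prop:hopf}
A nondegenerate network that is not quiet is oscillatory.
\end{proposition}
\begin{proof}
\emph{Linearization.}
Let $J$ be a positive current, $x$ a positive vector, and $D=\diag x$. Use
irreversible chains with binding constants $J_\rho/x^{y_\rho}$, and let
$C_{\rho,l}$ decay at rate $1/\tau_{\rho,l}$. Then $x$, together with
$c_{\rho,l}=J_\rho\tau_{\rho,l}$, is a steady state. A perturbation
$D\chi e^{st}$ of $x$ changes the binding flux of $\rho$ by
$J_\rho t_\chi(\rho)e^{st}$, and the release flux by this amount times
\[
 K_\rho(s)=\prod_l(1+s\tau_{\rho,l})^{-1}.
\]
Up to a nonzero constant, the characteristic polynomial is therefore
\[
 \Psi(s)\prod_{\rho,l}(1+s\tau_{\rho,l}),\qquad
 \Psi(s)=\det\bigl(sD+M(K(s))\bigr).
\]
Let $d$ be the number of independent conservation laws, and put
$\bar\tau_\rho=\sum_l\tau_{\rho,l}$. For a conservation law $p$, the $Y$-entry
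of $p\T(sD+M(K(s)))$ is $s(p_Yx_Y+\av{\bar\tau\,t_pt_Y})+O(s^2)$. Hence
$\Psi(s)=\Delta(J,D,\bar\tau)s^d+O(s^{d+1})$ for a polynomial $\Delta$, and the
steady state is nondegenerate exactly when $\Delta\ne0$. Nondegeneracy of the
network says that $\Delta(J,D,0)\ne0$ for generic currents $J$ and generic $D$.

\smallskip\noindent\emph{Choice of a zero.}
By hypothesis, for some $J$ and $D$ the polynomial $f(K)=\det(iD+M(K))$ has a
zero $K^*\in\mathbb D^{\cR}$. The nonzero polynomial $z\mapsto f(zK^*)$ keeps a
root near $1$ when $J$ and $D$ are perturbed, so we may assume
$\Delta(J,D,0)\ne0$. Each $K_\rho$ enters $M$ through a matrix of rank one, so
$f$ is affine in each variable and has no repeated factor. Since $f(0)\ne0$, no
$K_\rho$ divides $f$. Moving $K^*$ slightly in the zero set, we may assume that
all $K_\rho^*\ne0$ and that $\partial f/\partial K_\eta(K^*)\ne0$ for some
$\eta$. Fix $n_0\ge1$ such that $\det(inD+M(K))\ne0$ for all $n>n_0$ and
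$K\in\mathbb D^{\cR}$.

\smallskip\noindent\emph{Choice of chains.}
For one reaction, consider the map
\begin{equation}\label{eq:data}
 (\tau_l)\longmapsto
 \bigl(\bar\tau,\ \log K(i),\dots,\log K(n_0i),\ (\log K)'(i)\bigr)
 \in\R\times\mathbb C^{n_0+1}.
\end{equation}
Its derivative in $\tau_l$ has the components $1$, $-in/(1+in\tau_l)$ for
$1\le n\le n_0$, and $-1/(1+i\tau_l)^2$. The constant, the other functions, and
their conjugates are linearly independent, as their poles show. Thus there are
$2n_0+3$ arbitrarily small lifetimes at which~\eqref{eq:data} has full rank. By
Lemma~\ref{lem:disc}, we can append further intermediates so that
$K_\rho(i)=K^*_\rho$. The map remains a submersion.

Do this for every reaction. Keeping all $K_\rho(i)$ fixed, we can then vary the
other data in~\eqref{eq:data} over an open set. Each of the conditions
\[
 \Delta\ne0,\qquad \Psi(ni)\ne0\quad(2\le n\le n_0),\qquad \Psi'(i)\ne0
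\]
holds on an open dense subset. For the last, note that $\Psi'(i)$ is affine in
$K_\eta'(i)$ with nonzero slope. We may therefore assume that $\pm i$ are simple
eigenvalues and that no other integer multiple of $i$ is an eigenvalue on the
stoichiometric subspace.

Finally, vary the lifetimes so that $K_\eta(i)$ has a prescribed complex
velocity $v$ and the other $K_\rho(i)$ have velocity zero. The eigenvalue at $i$
has velocity $-v\,(\partial f/\partial K_\eta)/\Psi'(i)$, which we can make equal
to $1$. Translate the steady state to the origin and restrict to the
stoichiometric subspace. The Hopf theorem~\cite{CR} applies to this simple,
nonresonant, transversal crossing.
\end{proof}

\section{Constraints on quiet networks}\label{sec:quiet}

Call a holomorphic function on a connected domain \emph{tame} if it has no zeros
or vanishes identically. By Hurwitz's theorem, locally uniform limits of tame
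functions are tame. In particular, a polynomial that is tame on a product of
discs and half-planes stays tame when a variable is fixed at an interior or
boundary point.

\subsection{Reductions}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item The family of a quiet network is quiet for every nonnegative current,
provided that a positive current exists.
\item In a quiet family, $\det(iD+M_S(K))$ is tame on $\mathbb D^{\cR}$ for every
subset $S$ and every diagonal $D\ge0$. In particular, subfamilies are quiet.
\item A family stays quiet when members whose tails are positive multiples of
one function are replaced by one positive linear combination of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, approximate by positive currents. The limit determinant is tame and
nonzero at $K=0$. For part~2, divide each row $X\notin S$ by $iD_X$, let
$D_X\to\infty$, and approximate $D$ on $S$ by positive matrices.

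For part~3, let $t_X=b_Xt$ for the members concerned, let the coefficients be
$p_X>0$, and put $c=\sum p_Xb_X$. Suppose that the new matrix $iD+M(K)$ has a
null vector $\chi\ne0$. Let $\chi_*$ and $D_*$ be the entries of $\chi$ and $D$
at the new member, and let $w=t_\chi$. Put
\[
 D_X=\frac{D_*b_X}{c\,p_X},\qquad \chi_X=\frac{i\av{(t_X-Kh_X)w}}{D_X}.
\]
Then $\sum b_X\chi_X=c\chi_*$. So $w$ is unchanged, and we have a nonzero null
vector for the old family.
\end{proof}

\begin{lemma}[Elimination of a catalyst]\label{lem:catalyst}
In a quiet family, suppose that $t_E=h_E=\one_F$ for some $E\notin S$, where
$J_F\coloneqq\av{\one_F}>0$, and that every $t_X$, $X\in S$, is constant on $F$.
Let $a,b\in\R^S$ be the $J$-means of the tails and heads over $F$. When $K=K_F$
on $F$, these reactions contribute $J_F(a-K_Fb)a\T$ to $M_S$. For $D\ge0$,
$\det(iD+M_S)$ stays tame if this term is deleted, or replaced by
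\[
 \kappa\,(a-b)a\T,\qquad\im\kappa>0,
\]
with $\kappa$ a new variable. This may be done for several disjoint sets $F$ at
once.
\end{lemma}
\begin{proof}
Adjoin $E$ to $S$, with $D_E=\varepsilon$ and $K_F=1-\varepsilon\alpha$, where
$\re\alpha>0$. Divide row $E$ by $\varepsilon$ and let $\varepsilon\to0$. That
row becomes $(i+J_F\alpha,\ J_F\alpha a\T)$, and the rest of column $E$ becomes
$J_F(a-b)$. Eliminating $E$ leaves the stated term with
$\kappa=(J_F^{-1}-i\alpha)^{-1}$, which ranges over the upper half-plane.
Deletion is the limit $\kappa\to0$. Entries between catalysts of disjoint sets
vanish, so the eliminations are independent.
\end{proof}

\subsection{Expansion at a conservation law}

In this subsection the family is quiet and $S=S'\cup\{Z\}$ with $Z\notin S'$. If
$M_{S'}(K)$ is invertible, there is a unique $\chi\in\mathbb C^S$ with
$\chi_Z=1$ and $(M_S(K)\chi)_X=0$ for $X\in S'$. The remaining entry is the Schur
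complement
\[
 \Theta(K)=(M_S(K)\chi)_Z=\det M_S(K)/\det M_{S'}(K).
\]

\begin{lemma}[Positivity]\label{lem:positive}
$\re\Theta(K)\ge0$ at every $K\in\overline{\mathbb D}{}^{\cR}$ where $M_{S'}(K)$
is invertible.
\end{lemma}
\begin{proof}
If there is such a point, the tame function $\det M_{S'}$ has no zeros in
$\mathbb D^{\cR}$. For $d>0$, the function $(\Theta+id)\det M_{S'}$ is tame and
nonzero at $K=0$, so $\Theta$ omits $-id$. Since
$\Theta(\bar K)=\overline{\Theta(K)}$, it omits $id$ too. Also $\Theta(0)\ge0$,
because $M_S(0)$ is a Gram matrix. This settles the case of constant $\Theta$.
Otherwise the image is open, so it omits $0$ as well, and by connectedness it
lies in the right half-plane. Continuity gives the boundary values.
\end{proof}

\begin{lemma}[First order]\label{lem:first}
Let $p\in\R^S$ be a conservation law with $p_Z=1$ and $m=t_p\ge0$. Let $D\ge0$
vanish on the support of $p$, and let $K^*\in\overline{\mathbb D}{}^{\cR}$ equal
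$1$ where $m>0$. Suppose that the $S'$-block of $iD+M_S(K^*)$ is invertible, and
let $\chi$, with $\chi_Z=1$, be annihilated by the rows in $S'$. Then
$t_\chi(\rho)\overline{t_\chi(\eta)}$ is real whenever $Jm$ is positive at $\rho$
and at $\eta$.
\end{lemma}
\begin{proof}
Take $K=1-\varepsilon\alpha$ where $m>0$, with $\re\alpha>0$, and
$K=(1-\varepsilon)K^*$ elsewhere. Let $\chi(K)$ be the corresponding vector.
Multiplication by $p\T$ shows that the Schur complement of $iD+M_S(K)$ at $Z$ is
$\av{m(1-K)t_{\chi(K)}}$. Dividing the determinant by $\varepsilon$ and letting
$\varepsilon\to0$, we see that $\alpha\mapsto\av{m\alpha t_\chi}$ is tame on a
product of right half-planes. If the conclusion failed, the terms of $\rho$ and
$\eta$ would range over two half-planes with nonparallel boundaries. Their sum is
$\mathbb C$, so this nonzero linear form would have a zero.
\end{proof}

Let $\cR_S$ be the set of reactions with $J_\rho>0$ in which a species of $S$
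occurs. In the next lemma, all functions are restricted to $\cR_S$.

\begin{lemma}[Second order]\label{lem:second}
Suppose that $M_{S'}(\one)$ is invertible. Let $p,q\in\R^S$ satisfy $p_Z=q_Z=1$,
$t_p=h_p$, and $M_S(\one)q=0$. Suppose that $m=t_p$ and $w=t_q$ are positive, and
put $\nu=w/m$. Then
\[
 Q(\varphi)\coloneqq\av{\nu(t_\varphi^2-h_\varphi^2)}\ge0\qquad(\varphi\in\R^S).
\]
If $Q(\varphi)=0$, then $\nu t_\varphi$ lies in the span of the $t_X$, $X\in S$.
\end{lemma}
\begin{proof}
For a real function $a$, take $K=e^{i\varepsilon a}$. Then
$t_\chi=w+i\varepsilon\omega+O(\varepsilon^2)$, where $\omega$ is the unique
element of the real span of the $t_X$, $X\in S'$, such that
\begin{equation}\label{eq:omega}
 \av{t_X\omega}=\av{h_X(\omega+aw)}\qquad(X\in S').
\end{equation}
Since $\Theta=\av{m(1-K)t_\chi}$,
\[
 \re\Theta=\varepsilon^2\av{m(a\omega+\tfrac12a^2w)}+O(\varepsilon^3)
 =\tfrac12\varepsilon^2\av{((\omega+aw)^2-\omega^2)/\nu}+O(\varepsilon^3).
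\]
By Lemma~\ref{lem:positive}, $\av{\omega^2/\nu}\le\av{(\omega+aw)^2/\nu}$.

Let $\varphi\in\R^{S'}$. The $t_X$, $X\in S'$, are linearly independent, so we
can choose $\omega$ in their span with $\av{t_X\omega}=\av{h_X\nu h_\varphi}$ for
$X\in S'$. Define $a$ by $\omega+aw=\nu h_\varphi$. Then~\eqref{eq:omega} holds,
and therefore
\[
 \av{\omega^2/\nu}\le\av{\nu h_\varphi^2}=\av{t_\varphi\omega}.
\]
It follows that $\av{(\nu t_\varphi-\omega)^2/\nu}\le Q(\varphi)$, which proves
both claims on $\R^{S'}$. Adding a multiple of $p$ to $\varphi$ does not change
$Q$, since $\av{w(t_\varphi-h_\varphi)}=\varphi\T M_S(\one)q=0$. It changes
$\nu t_\varphi$ by a multiple of $t_q$. The claims thus extend to $\R^S$.
\end{proof}

\section{Weakly reversible networks}\label{sec:wr}

The main step allows complexes with any number of species.

\begin{proposition}\label{prop:pair}
Let $\cN$ be conservative, weakly reversible, and quiet, with all coefficients
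in $\{0,1\}$. Then every current is pair balanced.
\end{proposition}
\begin{proof}
Fix a positive complex-balanced current $J^0$. The currents near $J^0$ span all
signed currents, so an identity that is linear in $J$ need only be proved near
$J^0$. We use two consequences of weak reversibility.
\begin{itemize}
\item[(W1)] If $t_\varphi=0$ on a union of linkage classes, then $h_\varphi=0$
there, since each product complex is also a reactant complex.
\item[(W2)] If $S'$ supports no nonzero conservation law, then $M_{S'}(\one)$ is
invertible for $J$ near $J^0$. Indeed, at $J^0$ we have
$\varphi\T M(\one)\varphi=\frac12\av{(t_\varphi-h_\varphi)^2}$.
\end{itemize}
Let $p$ span an extreme ray of the cone of nonnegative conservation laws. Let $S$
be its support, choose $Z\in S$, and normalize $p_Z=1$. Every conservation law
supported in $S$ is a multiple of $p$. The function $m=t_p$ is constant on each
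linkage class, and $\cR_S=\{m>0\}$.

\smallskip\noindent\emph{Step 1: $M_S(\one)p=0$ for $J$ near $J^0$.}
We have $p\T M_S(\one)=0$. By (W2), the right kernel is spanned by a vector $q$
with $q_Z=1$, which depends continuously on $J$. At $J^0$ it equals $p$, because
$J^0m$ is a current. Thus $q>0$, and Lemma~\ref{lem:second} applies. Since
$t_X^2=t_X$ and $h_X^2=h_X$, the unit vectors $e_X$ satisfy
\[
 \sum_{X\in S}p_XQ(e_X)=\av{\nu(t_p-h_p)}=0.
\]
The form $Q$ is positive semidefinite, so it vanishes. Its diagonal gives
$\av{\nu(t_X-h_X)}=0$ for $X\in S$. By the equality case of
Lemma~\ref{lem:second}, multiplication by $\nu$ preserves the span of the $t_X$,
$X\in S$.

On the finite set $\cR_S$, $\log\nu$ is a polynomial in $\nu$. Hence
$m\log\nu=t_\varphi$ for some $\varphi\in\R^S$. This is an identity on the
reactant complexes, so it holds on the product complexes too:
$h_\varphi=m\log\nu'$, where $\nu'=h_q/m$. Consequently
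\[
 \Bigl\langle m\Bigl(\nu\log\frac{\nu}{\nu'}-\nu+\nu'\Bigr)\Bigr\rangle
 =\av{\nu(t_\varphi-h_\varphi)}-\av{t_q-h_q}=0.
\]
Each term on the left is nonnegative and vanishes only when $\nu=\nu'$. So $q$ is
a conservation law, and $q=p$.

\smallskip\noindent\emph{Step 2: $Jm$ is a current.}
By Step~1, it remains to show that $n\coloneqq\av{(t_Y-h_Y)m}$ vanishes for
$Y\notin S$. Suppose that $n\ne0$. Work on $S\cup\{Y\}$, with $K^*=1$ on $\cR_S$
and $K^*=0$ elsewhere, and with $D_Y=1$ and $D=0$ on $S$. The rows of $M(K^*)$ in
$S$ agree with those of $M(\one)$. Let $\psi$ be the real vector with $\psi_Y=1$
and $\psi_Z=0$ that is annihilated by the rows in $S\setminus\{Z\}$, and put
$a=(M(K^*)\psi)_Y\in\R$. Since $a+i\ne0$, Lemma~\ref{lem:first} applies, with
\[
 \chi=p-\frac{n}{a+i}\,\psi .
\]
The coefficient of $\psi$ is not real, so the lemma forces $t_\psi=\lambda m$ on
$\cR_S$ for some $\lambda\in\R$. By (W1), also $h_\psi=\lambda m$ there. By
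Step~1, $n=\av{(t_\psi-h_\psi)m}=0$, a contradiction.

\smallskip\noindent\emph{Step 3: induction on the number of linkage classes.}
Since $\cN$ is conservative, the extreme rays span all conservation laws. By
Step~2 and linearity, multiplication by $t_p$ preserves the space of signed
currents for every conservation law $p$.

Suppose that some $t_p$ is not constant. The indicator of each level set is a
polynomial in $t_p$, so every current is a sum of currents supported on level
sets. Each level set is a conservative, weakly reversible network with fewer
linkage classes, and is quiet by Lemma~\ref{lem:reduce}. The induction hypothesis
applies.

Suppose instead that every $t_p$ is constant, and take $p$, $S$, and $Z$ as
above. The $t_X$, $X\in S$, are independent: by (W1), a relation among them is a
multiple of $p$, while $t_p\ne0$. Extend $S$ to a set $\tilde S$ whose tails form
a basis of the span of all tails. A conservation law supported in $\tilde S$ has
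a constant tail function, so it is a multiple of $p$. By (W2),
Lemma~\ref{lem:second} applies to $\tilde S$ with $q=p$ and $\nu=1$. Together
with (W1), it shows that $\av{t_\varphi^2-h_\varphi^2}\ge0$ for every $\varphi$.
This form has the diagonal entries $\av{t_X-h_X}=0$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wr}]
Deficiency zero is covered by Proposition~\ref{prop:dz}. If the deficiency is
positive, some positive current is not complex balanced. By
Lemma~\ref{lem:paircomplex} it is not pair balanced, and by
Proposition~\ref{prop:pair} the network is not quiet.
Proposition~\ref{prop:hopf} finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
The restriction on complexes cannot simply be dropped. The network
$A\rightleftarrows B$, $2A\rightleftarrows2B$ has deficiency one. In every chain
realization its Jacobian has nonnegative off-diagonal entries and a positive left
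null vector, so it has no nonzero imaginary eigenvalue.
\end{remark}

\section{Enzymatic networks}\label{sec:enz}

Throughout this section $\cN_\sigma$ is quiet and satisfies (E1)--(E4), $J$ is a
positive current, and $p$ is a positive conservation law of $\cH$. A \emph{class}
is the set of all reactions of one enzyme, or a single enzyme-free reaction. The
net consumption of a substrate $X$ by a class $F$ is
\[
 n_F(X)=\av{\one_F(t_X-h_X)}.
\]
We call $X$ \emph{mixed} for $F$ if $t_X$ is not constant on $F$.

\subsection{Competition for an enzyme}

\begin{lemma}\label{lem:inner}
Let $F$ be a class whose reactions have at most two substrates on each side, each
with coefficient one. Take any current that is positive on $F$, and substrates
$X,Y$ that occur, within its support, only in $F$. If $t_X\ne t_Y$ on $F$, then
$\av{t_Xt_Y}=\av{h_Xh_Y}$ for this current.
\end{lemma}
\begin{proof}
We may assume that $\av{t_X}$ and $\av{t_Y}$ are positive. Then $F$ both consumes
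and produces $X$, so by (E2) it has at least two reactions and an enzyme $E$. The
matrix $M_{\{X,Y\}}(\one)$ has diagonal entries $\av{t_X},\av{t_Y}$. Its
off-diagonal entries $\av{t_Xt_Y}-\av{h_Xt_Y}$ and $\av{t_Xt_Y}-\av{h_Yt_X}$ are
at most $\min(\av{t_X},\av{t_Y})$ in modulus. If it is singular, then on $F$
either $t_X=t_Y$, which is excluded, or $h_X=t_Y$ and $h_Y=t_X$, which gives the
claim. Otherwise apply Lemma~\ref{lem:second} to $\{E,X,Y\}$, with both vectors
equal to $e_E$. The form $Q$ is semidefinite with zero diagonal, so it vanishes.
\end{proof}

The next lemma does not use (E2)--(E4).

\begin{lemma}\label{lem:path}
For a class $F$, there is no sequence $X_0,\eta_1,X_1,\dots,\eta_k,X_k$,
$k\ge0$, such that $n_F(X_0)\ne0$, each $\eta_j\notin F$ consumes $X_{j-1}$ and
produces $X_j$, and $X_k$ is mixed for $F$.
\end{lemma}
\begin{proof}
Take a shortest such sequence. Its substrates are distinct, only $X_0$ has
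$n_F\ne0$, and only $X_k$ is mixed. The class $F$ has an enzyme $E$. Apply
Lemma~\ref{lem:first} with $Z=E$, the law $e_E$, $S'=\{X_0,\dots,X_k\}$, and
$D=\delta^{-1}I$ on $S'$ for small $\delta>0$. Let $K^*$ equal $1$ on $F$,
$z\in\mathbb D$ on the $\eta_j$, and $0$ elsewhere. Then $M_{S'}=M_0-zB$, where
$M_0$ is real, $B\ge0$ entrywise, and $(B^k)_{X_kX_0}>0$. On $S'$,
\[
 \chi=-(i\delta^{-1}+M_{S'})^{-1}n_F=\sum_{l\ge0}(i\delta)^{l+1}(M_0-zB)^ln_F .
\]
Choose $\rho,\eta\in F$ at which $t_{X_k}$ differs. The difference
$t_\chi(\rho)-t_\chi(\eta)$ is a nonzero real multiple of $\chi_{X_k}$, and
$t_\chi(\eta)=1+O(\delta)$. Hence $g=\chi_{X_k}/t_\chi(\eta)$ is real.

If $k=0$, this contradicts $g=i\delta n_F(X_0)+O(\delta^2)$. Let $k\ge1$. Being
real and holomorphic in $z$, $g$ does not depend on $z$. In every term of $\chi$
the degree in $\delta$ exceeds the degree in $z$. In products of two or more
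entries it does so by at least two. So the coefficient of $\delta^{k+1}z^k$ in
$g$ is that in $\chi_{X_k}$, namely
$i^{k+1}(-1)^k(B^k)_{X_kX_0}n_F(X_0)\ne0$. This is a contradiction.
\end{proof}

\subsection{Competition for a substrate}

Suppose in this subsection that some $n_F$ is nonzero. The \emph{net graph} has
an edge $X\to F$ if $n_F(X)>0$, and an edge $F\to X$ if $n_F(X)<0$. Since
$\sum_Fn_F=0$ and $p\cdot n_F=0$, the weights $p_X|n_F(X)|$ form a circulation.
Every connected component is thus strongly connected. Fix a component with at
least one edge, with set of classes $\cA$ and set of substrates $\cO$. The
restriction $J^{\cA}$ of $J$ to these classes is a current, and so is
$J-J^{\cA}$.

By the case $k=0$ of Lemma~\ref{lem:path}, an edge $X\to G$ means that every
reaction of $G$ consumes $X$. For $F\in\cA$ and $X\in\cO$, a shortest path from
$F$ to $X$ in the net graph therefore gives a sequence of reactions outside $F$
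leading to $X$ from a substrate with $n_F\ne0$. By Lemma~\ref{lem:path}, $X$ is
not mixed for $F$.

So all reactions of $F\in\cA$ have the same reactant vector $a_F$ on $\cO$. Let
$b_F$ be their mean product vector on $\cO$. By (E2), $a_F$ and $b_F$ have
disjoint supports, and these supports give the edges entering and leaving $F$.

\begin{lemma}\label{lem:substrate}
Every substrate in $\cO$ is consumed by only one class of the network.
\end{lemma}
\begin{proof}
\emph{Consumers in $\cA$.}
Use the current $J^{\cA}$, and suppose that some substrate in $\cO$ has two
consumers in $\cA$. Among all directed cycles through such substrates, take a
shortest one,
\begin{equation}\label{eq:netcycle}
 X_0\to F_0\to X_1\to\cdots\to X_k\to F_k\to X_0,\qquad k\ge1,
\end{equation}
where $X_0$ has a second consumer $G$. Put $S=\{X_0,\dots,X_k\}$. The class $F_j$
consumes no $X_l$ with $l\ne j$, since $X_l$ would have two consumers and lie on
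a shorter cycle. In particular, $G$ is not on the cycle. Similarly, only $F_k$
among the $F_j$ produces $X_0$. With $K=K_j$ on $F_j$, the classes of the cycle
contribute $(I-B(K))\Lambda$ to $M_S$. Here $\Lambda$ is a positive diagonal
matrix, and column $j$ of $B(K)$ is $K_jb_{F_j}/a_{F_j}(X_j)$.

Every other class that consumes a member of $S$ has an enzyme, by (E3). Use
Lemma~\ref{lem:catalyst} to delete all of them except $G$, and to replace the
term of $G$. With $a_G,b_G$ restricted to $S$, the resulting tame determinant is,
for $K$ near $0$,
\[
 \det\bigl((I-B)\Lambda\bigr)\,(1+\kappa g(K)),\qquad
 g(K)=a_G\T\Lambda^{-1}(I-B(K))^{-1}(a_G-b_G).
\]
It is not identically zero, so $g$ omits the upper half-plane. Since $g$ has real
Taylor coefficients, it omits the lower half-plane too, and is constant.

Put $X_{k+1}=X_0$, and let $l\ge1$ be the first index with $a_G(X_l)>0$. The
coefficient of $K_0\cdots K_{l-1}$ in $g$ is a sum over walks that use each of
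$F_0,\dots,F_{l-1}$ once and end in the support of $a_G$. Every such walk starts
at $X_0$. Otherwise it uses $F_k$ to reach $X_0$ before using $F_0$; then
$l=k+1$, and it must use $F_k$ again to end at $X_0$. Since $(a_G-b_G)(X_0)>0$,
all terms are nonnegative, and the walk along the cycle gives a positive one. So
$g$ is not constant, a contradiction.

\smallskip\noindent\emph{Consumers outside $\cA$.}
Suppose that $X_0\in\cO$ has such a consumer, and take a
cycle~\eqref{eq:netcycle} through it. By the first part, $F_j$ is the only
consumer of $X_j$ in $\cA$. Use the current $J^{\cA}+\delta(J-J^{\cA})$, with
$K=0$ outside $\cA$. The outside classes contribute $\delta A$ to $M_S$, where
$A\ge0$ entrywise and $A_{00}>0$. By (E3), Lemma~\ref{lem:catalyst} applies to
$F_0$. Write $U=(I-B(K))\Lambda$ with $K_0=1$; this matrix is invertible for
small $K_1,\dots,K_k$. After rescaling $\kappa$, the function
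\[
 \delta^{-1}\det\bigl(U\diag(\delta\kappa,1,\dots,1)+\delta A\bigr)
\]
is tame. As $\delta\to0$ it tends to $(\kappa+(U^{-1}A)_{00})\det U$. As before,
$(U^{-1}A)_{00}$ must be constant. But $U^{-1}=\Lambda^{-1}\sum_lB^l$ has
nonnegative Taylor coefficients, and the cycle contributes a positive multiple of
$K_1\cdots K_k$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:noinner}
No substrate outside $\cO$ occurs in a class of $\cA$.
\end{lemma}
\begin{proof}
Use the current $J^{\cA}$. Suppose that, for some $F\in\cA$, the set $\mathcal Y$
of substrates outside $\cO$ that occur in $F$ is nonempty. Each $Y\in\mathcal Y$
has $n_F(Y)=0$, so $F$ both consumes and produces it. Thus $Y$ is mixed for $F$
by (E2), and (E4) applies to $F$. If $Y$ occurred in another class of $\cA$, that
class would produce $Y$ in a reaction that consumes a member of $\cO$, contrary
to Lemma~\ref{lem:path}. Each reaction of $F$ consumes a member of $\cO$, hence
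at most one member of $\mathcal Y$. Lemma~\ref{lem:inner} now gives
\begin{equation}\label{eq:innerpair}
 \av{t_Yt_{Y'}}=\av{h_Yh_{Y'}}\qquad(Y,Y'\in\mathcal Y).
\end{equation}

For $G\in\cA$, replace the substrates of $\cO$ that $G$ consumes by their
combination with coefficients $p_X$. By Lemma~\ref{lem:substrate}, this gives a
pair $(t_G,h_G)$ with $t_G=c_G\one_G$ and $c_G>0$. By Lemma~\ref{lem:reduce}, the
family stays quiet. Scale $J$ and $p$ so that $J_F=c_F=1$. Put
\[
 o=\sum_Gh_G,\qquad u=\sum_{Y\in\mathcal Y}p_Yt_Y,\qquad
 v=\sum_{Y\in\mathcal Y}p_Yh_Y .
\]
Conservation gives $o=1+u-v$ on $F$. By~\eqref{eq:innerpair},
$\av{(u-v)v}=-\frac12\av{(u-v)^2}\le0$. So some $Y\in\mathcal Y$ satisfies
\[
 \lambda'\coloneqq\av{o\,h_Y}\le\lambda\coloneqq\av{h_Y}=\av{t_Y}.
\]

Consider the family consisting of $Y$ and the pairs $(t_G,h_G)$, and its Schur
complement $\Theta$ at $F$. Take $K=i^{\,h_Y-t_Y}$ on $F$, and $K=z$ with $|z|=1$
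on the other classes. Row $Y$ has diagonal entry $\lambda>0$ and is solved by
$\chi_Y=i-1$. Thus $t_\chi=i^{\,t_Y}$ and $Kt_\chi=i^{\,h_Y}$ on $F$.

The matrix $P_{GG'}=\av{h_G\one_{G'}}/(c_{G'}J_{G'})$ is irreducible, and its
columns sum to one because $p\cdot n_{G'}=0$. Let $P'$ be $P$ without row and
column $F$. Its spectral radius is less than one. With $\xi_G=\av{t_Gt_\chi}$,
the rows $G\ne F$ read
\[
 \xi=zP'\xi+s,\qquad s_G=\av{\one_Fh_G\,i^{\,h_Y}},
\]
and have a unique solution. Since $h_F=0$ on $F$, we get
\[
 \Theta=1-\lambda+i\lambda-\sum_{G\ne F}R_G(z)s_G,
\]
where $R_G$ is the generating function of the time that the Markov chain $P$
takes to reach $F$ from $G$. Here $R_G(1)=1$, $R_G'(1)\ge1$, $\im s_G\ge0$, and
$\sum_{G\ne F}s_G=1-\lambda'+i\lambda'$. For $z=e^{i\vartheta}$,
\[
 \re\Theta=\lambda'-\lambda+\vartheta\sum_{G\ne F}R_G'(1)\im s_G+O(\vartheta^2).
\]
If $\lambda'<\lambda$, this is negative at $\vartheta=0$. If $\lambda'=\lambda$,
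the sum is at least $\lambda>0$, and $\re\Theta$ is negative for small
$\vartheta<0$. Both cases contradict Lemma~\ref{lem:positive}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:enz}]
The convergent cases are Propositions~\ref{prop:dz} and~\ref{prop:cf}. Suppose
that $\cN_\sigma$ is not oscillatory. It is quiet by Proposition~\ref{prop:hopf}.

\smallskip\noindent\emph{Case 1: some $n_F$ is nonzero for some positive
current.}
By Lemma~\ref{lem:noinner}, the classes of $\cA$ involve only $\cO$ and their own
enzymes. By Lemma~\ref{lem:substrate}, a class outside $\cA$ consumes no member
of $\cO$. Its net consumption on $\cO$ is zero, so it produces none either. By
connectedness, $\cA$ contains every class. All reactions in one class have the
same reactant complex, and different classes share no reactant. The network is
competition-free.

\smallskip\noindent\emph{Case 2: all $n_F$ vanish for every positive current.}
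Each class then consumes its own products, so (E4) applies to it. The restriction
of a positive current to a class $F$ is a current. For this restriction, put
$\Xi_{XY}=\av{t_Xt_Y-h_Xh_Y}$ for substrates $X,Y$. If $t_X\ne t_Y$ on $F$, then
$\Xi_{XY}=0$ by Lemma~\ref{lem:inner}. Otherwise
$\Xi_{XY}=\av{h_X-h_Xh_Y}\ge0$. Since $p\T\Xi p=0$, we get $\Xi=0$. By
Lemma~\ref{lem:paircomplex}, the restriction is complex balanced on $\cH$. It
remains so when the enzyme of $F$ is added to every complex. Thus every positive
current of $\cN_\sigma$ is complex balanced, and the network is weakly reversible
of deficiency zero.
\end{proof}

\section{Cycles}\label{sec:cycles}

\subsection{Arbitrary chains}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
A weighted cycle with $r$ reactions is conservative
by~\cite[Lemma~8.4]{JN}. It is also nondegenerate. Indeed, for a positive
current, the Jacobian $-M(\one)$ at the steady state $x=\one$ has the same
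nonzero eigenvalues as the $r\times r$ matrix
$\bigl(\sum_Xt_X(\rho)(h_X-t_X)(\eta)J_\eta\bigr)_{\rho,\eta}$. This matrix is
irreducible, with zero row sums and nonnegative off-diagonal entries. It has
$r-1$ nonzero eigenvalues, and the network has rank at most $r-1$.

In case~1 the network is competition-free. In case~2 it is weakly reversible with
linearly independent complexes, so its deficiency is zero. Section~\ref{sec:conv}
applies to both. Persistence and uniqueness of the positive steady
state~\cite[Theorem~8.5 and Proposition~8.6]{JN} identify the limit.

Now suppose that the network is quiet and that the class $F$ of an enzyme $E$ has
at least two reactions. By Proposition~\ref{prop:hopf}, it suffices to derive
case~2. If $F\ne\cR$, some dual edge $X$ enters $F$ from outside. Then
$n_F(X)>0$ and $X$ is mixed for $F$, contrary to Lemma~\ref{lem:path}. So
$F=\cR$.

Suppose that the dual graph has a loop $X$ at $\rho$. Choose an edge $Y$ from
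$\rho$ to some $\eta\ne\rho$. After rescaling, $t_X=h_X=\one_\rho$,
$t_Y=\one_\eta$, and $J_\eta=1$. Eliminate the catalyst $X$ by
Lemma~\ref{lem:catalyst}, with $S=\{E,Y\}$, $D=\diag(2,1)$, $K_\eta=1-\beta$, and
$K=1$ outside $\{\rho,\eta\}$. After rescaling $\kappa$, we obtain the tame
function
\[
 \det\begin{pmatrix}2i+\beta&\beta\\1-\kappa&1+i\end{pmatrix}
 =2i(1+i)+\beta(i+\kappa).
\]
It vanishes at $\beta=1/(1+2i)$, $\kappa=6+i$, where $|1-\beta|<1$, but not
identically. So there are no loops.

For each substrate $X$, Lemma~\ref{lem:second} on $\{E,X\}$, with $p=q=e_E$,
gives $\av{h_X^2}\le\av{t_X^2}$. Since $\av{h_X}=\av{t_X}$, the current at the
consumer of $X$ is at most the current at its producer. By strong connectivity
$J$ is constant. So $X$ has the same coefficient at both reactions, and
$\av{h_X^2}=\av{t_X^2}$.

If $X$ and $Y$ have the same producer and different consumers, then
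$M_{\{X,Y\}}(\one)$ is diagonal and invertible. Lemma~\ref{lem:second} on
$\{E,X,Y\}$ gives $\av{h_Xh_Y}=\av{t_Xt_Y}=0$, which is false. Thus each reaction
has a unique successor in the dual graph. By strong connectivity the successor
map is a cyclic permutation, and case~2 holds.
\end{proof}

\subsection{HMM realizations}

The following system is the oscillator of~\cite{BPM} in shifted and scaled
variables.

\begin{lemma}\label{lem:bpm}
For $\gamma$ slightly larger than $25/2$, the system
\begin{equation}\label{eq:bpm}
 \dot u=\gamma(z-1)+\tfrac32(u^{-1}-1),\qquad \dot y=u^{-1}-y,\qquad \dot z=y-z
\end{equation}
has a hyperbolic unstable equilibrium at $(1,1,1)$ and a hyperbolic attracting
periodic orbit near it.
\end{lemma}
\begin{proof}
The characteristic polynomial is $P(s)=(s+\frac32)(s+1)^2+\gamma$. At
$\gamma=25/2$ it equals $(s^2+4)(s+\frac72)$. The root $2i$ has velocity
$-1/P'(2i)=1/(8-14i)$, whose real part is positive.

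With $\zeta=u-1$, the nonlinear part of~\eqref{eq:bpm} is
$b\,(\zeta^2-\zeta^3+\cdots)$, where $b=(\frac32,1,0)\T$. If $A$ is the Jacobian,
the $u$-component of $(s-A)^{-1}b$ is
\[
 g(s)=\frac{\gamma+\frac32(s+1)^2}{P(s)}.
\]
Normalize the critical eigenvector to have $u$-component one. The standard
formula for the cubic coefficient of the Hopf normal form~\cite{Kuznetsov}
becomes
\[
 c_1=\bigl(-3+4g(0)+2g(4i)\bigr)\operatorname*{Res}_{s=2i}g .
\]
At $\gamma=25/2$ we have $g(0)=1$ and $g(4i)=(5-6i)/(21+24i)$, and the residue is
$(1-8i)/13$. Hence
\[
 \re c_1=\re\Bigl(\frac{31+12i}{21+24i}\cdot\frac{1-8i}{13}\Bigr)
 =-\frac{333}{1469}<0,
\]
and the bifurcation is supercritical.
\end{proof}

We use one consequence of Fenichel's theorem~\cite{Fenichel}. If a slow--fast
system has a normally attracting critical manifold, then hyperbolic equilibria
and periodic orbits of the reduced system persist, with the same number of
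unstable directions.

\begin{proof}[Proof of Theorem~\ref{thm:hmm}]
\emph{Coordinates.}
Extend the path to a spanning tree of the dual graph directed away from $\rho_0$.
For $\rho\ne\rho_0$, let $X_\rho$ be the tree edge entering $\rho$, and
$\pi(\rho)$ its producer. The conservation laws of $\cH$ are the circulations on
the dual graph. The fundamental cycle of a substrate outside the tree therefore
expresses its concentration as a constant plus a linear function of the tree
substrates and the intermediates. The enzyme totals do the same for the enzymes.
These laws form a basis of all conservation laws~\cite[Lemma~3.2]{JN}, so the
tree substrates and intermediates are coordinates on a compatibility class.

Set all the constants, except the total of $E$, equal to $L$. Divide each binding
rate constant by $L$ once for each of these abundant reactants. Let $L\to\infty$,
and let the unbinding constants tend to zero. On compact sets the vector field
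converges in $C^1$ to one with irreversible binding, in which the abundant
factors are replaced by $1$. It suffices to find the hyperbolic orbits, with
positive concentrations, for this limit.

Write
\[
 c_\rho=\tau_\rho v_\rho,\qquad x_{X_\rho}=\theta_\rho\xi_\rho,\qquad
 e=\kappa\delta\hat e,\qquad \xi_{\rho_0}=1,
\]
with positive parameters $\tau_\rho,\theta_\rho,\kappa,\delta$. Take the
catalytic constants $1/\tau_\rho$ and the total $\delta(1+\kappa)$ for $E$.
Choose the binding constants so that the binding flux $\phi_\rho$ is
$\xi_\rho\hat e$ if $E$ catalyzes $\rho$, and $\xi_\rho$ otherwise. With $F$ the
class of $E$, the equations are
\[
 \tau_\rho\dot v_\rho=\phi_\rho-v_\rho,\qquad
 \theta_\rho\dot\xi_\rho=v_{\pi(\rho)}-\phi_\rho\ \ (\rho\ne\rho_0),\qquad
 \kappa\delta\hat e+\sum_{\rho\in F}\tau_\rho v_\rho=\delta(1+\kappa).
\]

\smallskip\noindent\emph{Two singular limits.}
Put $\tau_{\rho_1}=\theta_{\rho_1}=1$, $\theta_{\rho_k}=\theta$, and
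$\tau_{\rho_k}=\delta$. Set all other $\tau_\rho$ and $\theta_\rho$ equal to
$\varepsilon$. The slow variables are $y=\xi_{\rho_1}$, $z=v_{\rho_1}$,
$\xi=\xi_{\rho_k}$, and $v=v_{\rho_k}$. At $\varepsilon=0$ we have
$\hat e=(1+\kappa-v)/\kappa$. The fast system is affine and triangular in the
order of the tree, with diagonal entries $-1$ or $-\hat e$. It is attracting
where $\hat e>0$. Its equilibrium has $v_{\rho_0}=\hat e$, and
$v_\rho=\phi_\rho=v_{\pi(\rho)}$ for $\rho\notin\{\rho_0,\rho_1,\rho_k\}$. The
reduced system is
\[
 \dot y=\hat e-y,\qquad \dot z=y-z,\qquad
 \theta\dot\xi=z-\xi\hat e,\qquad \delta\dot v=\xi\hat e-v .
\]
As $\delta\to0$, the last equation is fast and attracting, with derivative
$-1-\xi/\kappa$ in $v$. At its equilibrium, $\hat e=1/u$ with
$u=(\kappa+\xi)/(1+\kappa)$, and
\[
 \theta(1+\kappa)\dot u=z-1+\kappa(u^{-1}-1).
\]
The choice $\kappa=3/(2\gamma)$, $\theta=1/(\gamma(1+\kappa))$
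gives~\eqref{eq:bpm}.

Choose, in this order, $\gamma$ as in Lemma~\ref{lem:bpm}, $\delta$ small,
$\varepsilon$ small, $L$ large, and small positive unbinding constants. The
attracting orbit and the unstable equilibrium persist at each step. All scaled
variables stay near $1$, so all concentrations are positive.

\smallskip\noindent\emph{The conjecture.}
On a transformation cycle, suppose that $E$ catalyzes at least two reactions but
not all. Take a reaction that $E$ does not catalyze. The nearest reactions of $E$
before and after it are distinct, and the arc between them is a path as required.
In all other cases, convergence is~\cite[Theorem~1.2 and Proposition~7.4]{JN}.
\end{proof}

\section{Discussion}\label{sec:disc}

In the classes treated here, convergence for all rate constants and all chains
can be decided by inspecting the reactant complexes and the reaction graph and
computing one rank. Three questions remain.

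The first is whether every oscillatory network has a chain realization with an
attracting periodic orbit. Theorem~\ref{thm:hmm} proves this for a large family
of cycles. Proposition~\ref{prop:hopf} controls neither the other eigenvalues nor
the direction of bifurcation.

The second is how many intermediates are needed. One per reaction suffices for
transformation cycles, but does not produce a Hopf bifurcation in the dual futile
cycle~\cite{Vassena}.

The third is to classify all conservative networks, including those with repeated
reactants or with substrates that act as catalysts. Sections~\ref{sec:hopf}
and~\ref{sec:quiet} apply to them unchanged, and Remark~\ref{rem:sharp} shows that
further nonoscillatory classes occur.

\end{document}
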